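\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{clm}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{open}[thm]{Open Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tn}[1]{\left|#1\right|_{\T}}

\begin{document}
\title{Optimal testing of nonclassical polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gowers test checks that a function on $\F_2^n$ has degree less than $k$ by evaluating a random derivative of order $k$. For boolean functions, Bhattacharyya, Kopparty, Schoenebeck, Sudan and Zuckerman determined its soundness up to an absolute constant. For functions with values in the circle, the test characterizes nonclassical polynomials, and the known analyses lose factors which depend on $k$. We remove this dependence. A function at mean square distance $\delta$ from the nonclassical polynomials of degree less than $k$ is rejected with probability $\Theta(\min(1,2^k\delta))$, uniformly in $n$ and $k$. We also find the exact leading constant for small rejection probabilities. As consequences, we obtain an inverse theorem for near extremizers of all the Gowers norms with absolute constants, a tester with optimal query complexity, and an XOR lemma. The analogous soundness bound is false over $\F_p$ for every $p\ge5$.
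\end{abstract}

\section{Introduction}

Low degree testing asks whether the global structure of a polynomial can be detected from a few of its values. It is a basic tool in coding theory and in probabilistic proof systems, and in additive combinatorics it appears as the inverse problem for the Gowers norms. When the degree is a constant, the natural tests are well understood. When the degree grows, the usual proofs, which remove one derivative at a time, lose exponential factors. For classical polynomials this loss was eliminated in 2010 by Bhattacharyya, Kopparty, Schoenebeck, Sudan and Zuckerman~\cite{BKSSZ}. However, the functions of maximal Gowers norm form a larger class, the phases of \emph{nonclassical} polynomials. To our knowledge, the optimal soundness of the test for this class has remained open. In this paper we determine it over $\F_2$.

\paragraph{Nonclassical polynomials.}
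Let $\T=\R/\Z$ and $e(y)=\exp(2\pi i y)$. For $f:\F_2^n\to\T$, write $D_hf(x)=f(x+h)-f(x)$. Following Tao and Ziegler~\cite{TZ}, we call $f$ a polynomial of degree less than $k$ if all its derivatives $D_{h_1}\cdots D_{h_k}f$ vanish. One example is $b/2$, where $b:\F_2^n\to\{0,1\}$ is a classical polynomial of degree less than $k$. Another is $2^{-k}\chi_S$, where $\chi_S(x)=(-1)^{\langle S,x\rangle}$.

Let $F:\F_2^n\to\C$ satisfy $|F|\le1$. We measure its distance from the polynomial phases by
$$
\delta_k(F)=1-\max_{\deg P<k}\big|\E_x\,F(x)e(-P(x))\big|.
$$
If $|F|\equiv1$, then $2\delta_k(F)$ is the minimum of $\E|F-e(P)|^2$.

\paragraph{Soundness of the Gowers test.}
Given $f:\F_2^n\to\T$, the test picks uniform $x,h_1,\ldots,h_k$, computes $z=D_{h_1}\cdots D_{h_k}f(x)$ using $2^k$ queries, and rejects with probability $(1-\cos2\pi z)/2$. In terms of the Gowers norm, the rejection probability is $(1-\|e(f)\|_{U^k}^{2^k})/2$.

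For boolean functions at distance $\delta$ from the classical polynomials, Alon, Kaufman, Krivelevich, Litsyn and Ron~\cite{AKKLR} proved that the test rejects with probability $\Omega(\min(2^k\delta,1/(k2^k)))$. This was improved in~\cite{BKSSZ} to the optimal $\Omega(\min(2^k\delta,1))$. Optimal testers for classical polynomials over other finite fields were given by Haramaty, Shpilka and Sudan~\cite{HSS} and by Kaufman and Minzer~\cite{KM}. For complex valued functions, Eisner and Tao~\cite{ET} proved on every compact abelian group that a bounded function with $U^k$ norm close to $1$ is close to a polynomial phase. Their bounds depend on $k$, as do those of the general inverse theorem~\cite{TZ}. Our main result has no such dependence.

\begin{thm}[Optimal soundness]\label{thm:main}
There is an absolute constant $c>0$ such that for all $n,k\ge1$ and all $F:\F_2^n\to\C$ with $|F|\le1$,
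$$
c\cdot\min\big(1,\,2^k\delta_k(F)\big)\ \le\ 1-\|F\|_{U^k}^{2^k}\ \le\ \min\big(1,\,2^k\delta_k(F)\big).
$$
\end{thm}

In particular, if $\|F\|_{U^k}\ge1-\eta$ with $\eta<c2^{-k}$, then $F$ has correlation at least $1-\eta/c$ with a polynomial phase of degree less than $k$. This is a statement about near extremizers only. Some such restriction is necessary for bounds that are uniform in $k$, since no constant correlation can be guaranteed at $\eta=3k2^{-k}$ (Claim~\ref{clm:range}).

The classical proofs rest on unique decoding: distinct classical polynomials of degree less than $k$ are at distance $\Omega(2^{-k})$. This is not available here. The polynomial $2^{-k}\chi_S$ is at mean square distance only $4^{-k}$ from zero, so a ball of the radius that we need to handle contains a huge number of polynomials. Passing to Hamming distance does not help, as the statement then becomes false. For irrational $\theta$, the function $\theta\chi_S$ with $S\ne0$ differs from every polynomial on at least half of the inputs, but its $k$-th derivative is nonzero with probability only $2^{-k}$.

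\paragraph{The exact constant.}
Let $\tn{y}$ denote the distance from $y$ to the nearest integer. Our second result is that near the polynomials, the $k$-th derivative is almost an isometry, after scaling by $2^{k/2}$.

\begin{thm}[Exact leading constant]\label{thm:sharp}
For every $\eta>0$ there is $\rho_0>0$, independent of $n$ and $k$, such that the following holds. Let $f:\F_2^n\to\T$ and suppose that $\rho=\E\tn{D_{h_1}\cdots D_{h_k}f(x)}^2\le\rho_0$. Then
$$
\frac{\rho}{2^k}\ \le\ \min_{\deg P<k}\E_x\tn{f(x)-P(x)}^2\ \le\ (1+\eta)\frac{\rho}{2^k}.
$$
\end{thm}

For $|F|\equiv1$ this gives $2^k\delta_k(F)\le(\pi^2/4+o(1))\,\eps$ as $\eps=1-\|F\|_{U^k}^{2^k}\to0$, and the constant $\pi^2/4$ cannot be improved (Corollary~\ref{cor:constant}).

\paragraph{Testers and XOR lemmas.}
Theorem~\ref{thm:main} implies that the query complexity of testing nonclassical polynomials is $\Theta(2^k+1/\delta)$. The same upper bound holds for testing whether a diagonal quantum gate lies in level $k-1$ of the Clifford hierarchy. The theorem also gives an XOR lemma: the product of $m$ independent copies of $F$ has correlation at most $\exp(-\Omega(m\min(\delta_k(F),2^{-k})))$ with every polynomial phase of degree less than $k$. The exponent is optimal for every $F$ with $\delta_k(F)\le2^{-k}$. This extends the XOR lemmas of Viola and Wigderson~\cite{VW} and of~\cite{BKSSZ} from boolean to complex valued functions.

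\paragraph{Other fields.}
The upper bound in Theorem~\ref{thm:main} holds on every finite abelian group. We show in Claim~\ref{clm:odd} that the lower bound fails over $\F_p$ for all primes $p\ge5$. The counterexample just misses $p=3$.

\begin{open}
Does Theorem~\ref{thm:main} hold on $\F_3^n$?
\end{open}

\paragraph{Proof overview.}
We treat the rejection probability as an energy, and try to decrease it by adding a small real valued function to $f$. The key step shows that the sine of the $k$-th derivative of $f$ is very close to the $k$-th derivative of a real function. It combines two trigonometric identities with the fact that a natural random walk on cubes has second eigenvalue $1/2$. The idea that the low degree test is exactly tight against such an expansion bound is due to Kaufman and Minzer~\cite{KM}, who applied it to the set of rejecting subspaces in the classical setting.

It follows that a gradient step makes progress, unless $2f$ has much smaller energy than $f$. In that case we correct $2f$ by induction, and are left with a function whose double is a polynomial. We handle such functions by applying the classical theorem of~\cite{BKSSZ} twice: first to the values of the function, in degree $k$, and then to its coefficients in the basis of characters, in degree $n-k-1$. The link between these coefficients and Reed--Muller codes of high degree was used by Amy and Mosca~\cite{AM} to optimize quantum circuits.

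\subsection{Organisation}
Section~\ref{sec:prelim} fixes notation and states the results that we use. Section~\ref{sec:linear} analyzes the gradient step, and Section~\ref{sec:torsion} treats functions whose double is a polynomial. Theorems~\ref{thm:main} and~\ref{thm:sharp} are proved in Sections~\ref{sec:main} and~\ref{sec:sharp}. The applications are in Section~\ref{sec:apps}, and the two counterexamples are in Appendix~\ref{app:limits}.

\section{Preliminaries}\label{sec:prelim}

Let $V=\F_2^n$ and fix $k\ge1$. Constants in $O(\cdot)$ are absolute unless a subscript says otherwise. A real valued function is reduced modulo $1$ whenever it is used as a $\T$-valued one. We will use the elementary bounds
\begin{equation}\label{eq:cos}
8\tn{y}^2\le1-\cos2\pi y\le2\pi^2\tn{y}^2 .
\end{equation}
A \emph{flat} is an affine subspace. If $m\le n$, then $m$ uniform vectors in $V$ are linearly independent with probability greater than $1/4$.

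\paragraph{Nonclassical polynomials.}
Tao and Ziegler~\cite{TZ} proved that the polynomials $V\to\T$ of degree at most $j$ are exactly the sums of a constant and an integer combination of the monomials $2^{-r-1}\prod_{i\in I}x_i$, where $I\ne\emptyset$, $r\ge0$ and $|I|+r\le j$. Here $x_i$ is read as an integer in $\{0,1\}$. We need this in the basis of characters.

\begin{clm}\label{clm:parity}
A function $f:V\to\T$ has degree less than $j$ if and only if
$f=\alpha+2^{-j}\sum_{S\ne0}z_S\chi_S \pmod 1$ for some $\alpha\in\R$ and integers $z_S$.
\end{clm}

\begin{proof}
A derivative multiplies $\chi_S$ by $0$ or $-2$, so $j$ derivatives turn $2^{-j}\chi_S$ into an integer valued function. Conversely, $\prod_{i\in I}x_i=2^{-|I|}\sum_{S\subseteq I}(-1)^{|S|}\chi_S$, and every monomial of degree less than $j$ has $|I|+r+1\le j$.
\end{proof}

\paragraph{Cubes and Gowers norms.}
A \emph{cube} is an affine map $A:\F_2^k\to V$, written as $A(t)=x+\sum_it_ih_i$. It need not be injective. The vertices $A(t)$ of a uniform cube are uniform and pairwise independent. For real functions on cubes, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ refer to the uniform measure. Let $\sigma(t)=(-1)^{t_1+\cdots+t_k}$. For $f$ with values in $\T$ or in $\R$, define
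$$
Z_f(A)=\sum_{t\in\F_2^k}\sigma(t)f(A(t))=(-1)^kD_{h_1}\cdots D_{h_k}f(x).
$$
If $F=|F|\,e(f)$, then its Gowers norm is given by
\begin{equation}\label{eq:gowers}
\|F\|_{U^k}^{2^k}=\E_A\Big[\prod_t|F(A(t))|\cdot\cos2\pi Z_f(A)\Big].
\end{equation}
It is standard that $|\E\,Fe(-P)|\le\|F\|_{U^k}$ whenever $\deg P<k$, and that the norm is multiplicative on products of functions of disjoint sets of variables~\cite{Gow,TZ,VW}.

\paragraph{Energy and distance.}
For $f:V\to\T$ let
$$
\En(f)=\E_A[1-\cos2\pi Z_f(A)],\qquad
\Delta(f)=2^{k/2}\min_{\deg P<k}\big(\E\tn{f-P}^2\big)^{1/2}.
$$
Both are continuous in $f$, and vanish exactly when $\deg f<k$. Both $\Delta$ and $\sqrt{\En}$ satisfy the triangle inequality; for the latter, note that $\En(f)=\frac12\E|e(Z_f)-1|^2$.

For $g:V\to\R$, pairwise independence and $\sum_t\sigma(t)=0$ give
\begin{equation}\label{eq:var}
\|Z_g\|_2^2=2^k\,\mathrm{Var}(g).
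\end{equation}
Since constants are polynomials, it follows that
\begin{equation}\label{eq:Delta}
\Delta(f)=\min\big\{\|Z_g\|_2:\ g:V\to\R,\ \deg(f-g)<k\big\}.
\end{equation}
For any such $g$ we have $Z_f=Z_g \pmod 1$. Hence
\begin{equation}\label{eq:easy}
\E\tn{Z_f}^2\le\Delta(f)^2\qquad\text{and}\qquad\En(f)\le2\pi^2\Delta(f)^2 .
\end{equation}

Adding variables on which $f$ does not depend leaves the distribution of $Z_f$ unchanged. It also leaves $\Delta(f)$ unchanged, because we can fix the new variables in an approximating polynomial to their best values. So in Sections~\ref{sec:linear}--\ref{sec:sharp} we may assume that $n\ge k+1$.

\paragraph{Testing classical polynomials.}
We use the following theorem. It is important that its constants do not depend on $m$, as we will apply it with $m=n-k$.

\begin{thm}[\cite{BKSSZ}]\label{thm:bkssz}
There are absolute constants $\beta>0$ and $B\ge1$ such that the following holds for all $1\le m\le n$. Suppose that $b:\F_2^n\to\F_2$ sums to $1$ on at most an $\eta$ fraction of the $m$-dimensional flats, where $\eta\le\beta$. Then $b$ differs from some classical polynomial of degree less than $m$ on at most $B\eta2^{n-m}$ points.
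\end{thm}

\section{Linearizing the test}\label{sec:linear}

The goal of this section is the following lemma. The function $\sin2\pi Z_f$ can have norm of order $\sqrt{\En(f)}$, so the error term is of lower order.

\begin{lem}\label{lem:sine}
Let $f:V\to\T$. The orthogonal projection $Z_G$ of $\sin2\pi Z_f$ to the space $\{Z_g: g:V\to\R\}$ satisfies
$$
\|\sin2\pi Z_f-Z_G\|_2^2\le2\En(f)^2 .
$$
\end{lem}

We first define a random walk on cubes. Given $A$, pick a uniform nonconstant affine function $\lambda:\F_2^k\to\F_2$ and a uniform $v\in V$, and move to the cube $A+\lambda v$, which maps $t$ to $A(t)+\lambda(t)v$. Let $T$ be the corresponding averaging operator. When $A$ is uniform, we call $(A,A+\lambda v)$ a \emph{random edge}.

Let $L$ be the $(k+1)$-dimensional space of affine functions $\F_2^k\to\F_2$. The cubes form the group $L\otimes V$. Its characters correspond to the bilinear forms $Q:L\times V\to\F_2$, via $\lambda\otimes v\mapsto(-1)^{Q(\lambda,v)}$. The \emph{rank} of a character is the rank of $Q$.

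\begin{clm}\label{clm:spectrum}
A character of rank $r\ge1$ is an eigenfunction of $T$ with eigenvalue at most $2^{-r}$. The characters of rank one are $\chi_S(A(t))$ and $\chi_S(A(\tau)+A(0))$, where $S\ne0$, $t\in\F_2^k$ and $\tau\in\F_2^k\setminus\{0\}$.
\end{clm}

\begin{proof}
The eigenvalue is $\Pr_\lambda[Q(\lambda,\cdot)=0]$. There are $2^{k+1-r}$ elements $\lambda\in L$ with $Q(\lambda,\cdot)=0$, one of which is zero. So the eigenvalue is at most $(2^{k+1-r}-1)/(2^{k+1}-2)\le2^{-r}$. For the second part, the $2^{k+1}-1$ nonzero linear functionals on $L$ are $\lambda\mapsto\lambda(t)$ and $\lambda\mapsto\lambda(\tau)+\lambda(0)$.
\end{proof}

Next, we show that every edge can be completed to a triangle on which $Z_f$ is additive. Write $A^\tau$ for the cube $t\mapsto A(t+\tau)$. The map $A\mapsto A^\tau$ preserves the uniform measure, and
\begin{equation}\label{eq:shift}
Z_f(A^\tau)=\sigma(\tau)Z_f(A).
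\end{equation}

\begin{clm}\label{clm:triangle}
There are jointly distributed cubes $A,A',A'',A^*$ such that each of $(A,A')$, $(A,A'')$ and $(A',A^*)$ is a random edge, and for every $f$,
$$
Z_f(A)=Z_f(A')+Z_f(A''),\qquad Z_f(A^*)=-Z_f(A'').
$$
\end{clm}

\begin{proof}
Pick $A,\lambda,v$ independently as above. Two nonzero linear functionals over $\F_2$ take the value $1$ at a common point. So we can fix $\tau=\tau(\lambda)$ such that $\sigma(\tau)=-1$ and $\lambda(t+\tau)=\lambda(t)+1$ for all $t$. Let $w=A(\tau)+A(0)$, so that $A(t+\tau)=A(t)+w$. Define
$$
A'=A+\lambda v,\qquad A''=A+(1+\lambda)(v+w),\qquad A^*=(A'')^\tau=A'+(1+\lambda)w .
$$
The pair $(A,A')$ is a random edge by definition. So is $(A,A'')$, since $v+w$ is uniform given $A$ and $\lambda$. For fixed $\lambda$ the pair $(A',v)$ is uniform, and $w=A'(\tau)+A'(0)+v$. Thus $(A',w)$ is uniform as well, and $(A',A^*)$ is a random edge.

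The second identity follows from~\eqref{eq:shift}. For the first, let
$$
z_b=\sum_{\lambda(t)=b}\sigma(t)f(A(t)),\qquad z'=\sum_{\lambda(t)=1}\sigma(t)f(A(t)+v).
$$
Then $Z_f(A)=z_0+z_1$ and $Z_f(A')=z_0+z'$. If $\lambda(t)=1$ then $A''(t)=A(t)$. If $\lambda(t)=0$ then $A''(t)=A(t+\tau)+v$, where $\lambda(t+\tau)=1$ and $\sigma(t+\tau)=-\sigma(t)$. Hence $Z_f(A'')=z_1-z'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sine}]
Let $\psi=1-\cos2\pi Z_f$, $s=\sin2\pi Z_f$ and $\eps=\E\psi=\En(f)$. Denote the values of these functions at the cubes $A,A',A''$ of Claim~\ref{clm:triangle} by $\psi_0,\psi_1,\psi_2$ and $s_0,s_1,s_2$. If $a=b+c$, then
\begin{align*}
\cos^2a+\cos^2b+\cos^2c-2\cos a\cos b\cos c&=1,\\
\sin b+\sin c-\sin a&=4\sin\tfrac a2\sin\tfrac b2\sin\tfrac c2 .
\end{align*}
In our notation, these give
\begin{equation}\label{eq:trig}
(s_0-s_1-s_2)^2=2\psi_0\psi_1\psi_2=2(\psi_0\psi_1+\psi_0\psi_2+\psi_1\psi_2)-(\psi_0^2+\psi_1^2+\psi_2^2).
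\end{equation}
The cosine is even and the sine is odd. So Claim~\ref{clm:triangle} shows that $\E\psi_i\psi_j=\langle\psi,T\psi\rangle$ for all $i\ne j$, and that
$$
\E s_0s_1=\E s_0s_2=-\E s_1s_2=\langle s,Ts\rangle .
$$
Taking expectations in~\eqref{eq:trig} and dividing by $3$, we obtain
$$
\|s\|_2^2-2\langle s,Ts\rangle=2\langle\psi,T\psi\rangle-\|\psi\|_2^2 .
$$
By Claim~\ref{clm:spectrum}, $\langle\psi,T\psi\rangle\le\eps^2+\frac12(\|\psi\|_2^2-\eps^2)$. So the right hand side is at most $\eps^2$.

By~\eqref{eq:shift} we have $s(A^\tau)=\sigma(\tau)s(A)$, and in particular $\E s=0$. Let $s^{(1)}$ be the projection of $s$ to the span of the characters of rank one. Claim~\ref{clm:spectrum} gives $2\langle s,Ts\rangle\le\|s^{(1)}\|_2^2+\frac12\|s-s^{(1)}\|_2^2$. So the left hand side is at least $\frac12\|s-s^{(1)}\|_2^2$, and therefore $\|s-s^{(1)}\|_2^2\le2\eps^2$.

It remains to identify $s^{(1)}$. The characters $\chi_S(A(\tau)+A(0))$ are invariant under all the maps $A\mapsto A^t$, so they are orthogonal to $s$. The coefficient of $\chi_S(A(t))$ in $s$ is $\sigma(t)a_S$, where $a_S=\E[s(A)\chi_S(A(0))]$. Hence $s^{(1)}=Z_G$ for $G=\sum_{S\ne0}a_S\chi_S$. Every $Z_g$ lies in the span of the characters of rank one, so $Z_G$ is the required projection.
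\end{proof}\begin{cor}[Gradient step]\label{cor:gradient}
For every $f:V\to\T$ there is $g:V\to\R$ with $\|Z_g\|_2^2\le\En(f)$ and
$$
\En(f-g)\le\En(f)-\tfrac14\En(2f)+\En(f)^2 .
$$
\end{cor}

\begin{proof}
Let $s$ and $G$ be as above, and take $g=G/2\pi$. Since $\sin^2\theta\le2(1-\cos\theta)$, we have $\|Z_g\|_2^2\le\|s\|_2^2/4\pi^2\le\En(f)$. Taylor's theorem gives $1-\cos(\theta-u)\le1-\cos\theta-u\sin\theta+u^2/2$ for all real $\theta,u$. Therefore
$$
\En(f-g)\le\En(f)-\langle s,Z_G\rangle+\tfrac12\|Z_G\|_2^2=\En(f)-\tfrac12\|Z_G\|_2^2 .
$$
Finally, $\|Z_G\|_2^2\ge\|s\|_2^2-2\En(f)^2$ by Lemma~\ref{lem:sine}, and $\|s\|_2^2=\En(2f)/2$.
\end{proof}

\section{Functions whose double is a polynomial}\label{sec:torsion}

The gradient step does nothing when $Z_f$ takes only the values $0$ and $1/2$. There are two basic ways to create such a function from a polynomial: add $1/2$ at a single point, or add $2^{-k-1}\chi_S$. We show that at low energy, a few errors of these two kinds account for everything.

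\begin{lem}\label{lem:torsion}
There are absolute constants $c_1,C_1>0$ such that the following holds. Let $f:V\to\T$ satisfy $\deg(2f)<k$, and suppose that $\mu=\Pr[Z_f\ne0]\le c_1$. Then
$$
\Delta(f)^2\le\mu/4+C_1\mu^2\le\En(f).
$$
\end{lem}

\begin{proof}
Since $Z_f\in\{0,1/2\}$, we have $\En(f)=2\mu$. So the second inequality holds if $c_1$ is small enough. We also take $c_1\le\beta/(25B)$, which justifies both applications of Theorem~\ref{thm:bkssz} below.

We first correct a set of points. By Claim~\ref{clm:parity}, $2f=\alpha+2^{-k}\sum z_S\chi_S$. The function $R=\alpha/2+2^{-k-1}\sum z_S\chi_S$ has degree at most $k$, and $2(f-R)=0$. So $f=R+b/2$ for some $b:V\to\{0,1\}$. A random derivative of order $k+1$ of $b/2$ equals that of $f$. It is a difference of two random derivatives of order $k$ of $f$, so it is nonzero with probability at most $2\mu$. Conditioning on linearly independent directions, we find that $b$ has an odd sum on at most an $8\mu$ fraction of the $(k+1)$-dimensional flats. Theorem~\ref{thm:bkssz} gives a set $E_1\subseteq V$ such that $b+1_{E_1}$ is a classical polynomial of degree at most $k$, and
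$$
u_1:=2^{k-n}|E_1|\le4B\mu .
$$
Let $g_1=\frac12 1_{E_1}$ and $f_1=f-g_1$. Then $\deg f_1\le k$, and by the union bound
$$
\mu_1:=\Pr[Z_{f_1}\ne0]\le\mu+u_1\le5B\mu .
$$

Next, we correct a set of characters. Write $f_1=\alpha'+2^{-k-1}\sum_Sz'_S\chi_S$ with integers $z'_S$ and $z'_0=0$. For $h=(h_1,\ldots,h_k)$ let
$$
W(h)=\{S\in\F_2^n:\langle S,h_1\rangle=\cdots=\langle S,h_k\rangle=1\}.
$$
We have $Z_{\chi_S}(A)=\chi_S(x)\prod_i(1-\chi_S(h_i))$, which is $\pm2^k$ if $S\in W(h)$ and zero otherwise. Thus
\begin{equation}\label{eq:dual}
Z_{f_1}(A)=\frac12\sum_{S\in W(h)}z'_S=\frac12\sum_Sz'_S\prod_{i=1}^k\langle S,h_i\rangle\pmod1 .
\end{equation}
If $\mu_1=0$, set $E_2=\emptyset$. Otherwise the last sum is, modulo $2$, a nonzero $k$-linear form in $h$, and so $\mu_1\ge2^{-k}$. Conditioned on $h_1,\ldots,h_k$ being independent, $W(h)$ is a uniform $(n-k)$-dimensional flat which avoids the origin. The flats through the origin are a $2^{-k}$ fraction of all the flats of this dimension. So $z'$ has an odd sum on at most a $4\mu_1+2^{-k}\le5\mu_1$ fraction of the $(n-k)$-dimensional flats. By Theorem~\ref{thm:bkssz}, changing $z'\bmod2$ at no more than $5B\mu_12^k$ points gives a classical polynomial of degree less than $n-k$. Let $E_2$ be the set of nonzero points that were changed. In both cases,
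$$
u_2:=2^{-k}|E_2|\le25B^2\mu .
$$
Let $g_2=2^{-k-1}\sum_{S\in E_2}\chi_S$. Every $W(h)$ is either empty or a flat of dimension at least $n-k$ which avoids the origin. So $z'+1_{E_2}$ has an even sum on it, and~\eqref{eq:dual} shows that $f-g_1-g_2$ has degree less than $k$.

It remains to bound the cost of the correction. Let $u=u_1+u_2=O(\mu)$. We have $2^k\E g_1^2=u_1/4$ and $2^k\E g_2^2=u_2/4$. Also $2^k|\E g_1g_2|\le u_1u_2/4$, because $|g_2|\le u_2/2$ everywhere. Hence
$$
\Delta(f)^2\le2^k\E(g_1+g_2)^2\le(u+u^2)/4 .
$$
Let $X=|\{t:A(t)\in E_1\}|+|E_2\cap W(h)|$. Then $Z_f(A)=X/2\pmod1$ and $\E X=u$. The events counted by $X$ are pairwise independent. Indeed, the vertices are pairwise independent, each vertex is independent of $h$, and two distinct nonzero vectors $S$ are linearly independent. Therefore
$$
\mu\ge\Pr[X=1]\ge\E X-\E X(X-1)\ge u-u^2 .
$$
We conclude that $\Delta(f)^2\le(\mu+2u^2)/4=\mu/4+O(\mu^2)$.
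\end{proof}

\section{Optimal soundness}\label{sec:main}

We first combine the last two sections to handle functions with values in $\T$.

\begin{thm}\label{thm:phase}
There is an absolute constant $c_0>0$ such that every $f:V\to\T$ with $\En(f)\le c_0$ satisfies $\Delta(f)\le576\sqrt{\En(f)}$.
\end{thm}

\begin{proof}
Let $c_0=\min(1/288,\ c_1/215^2)$ and $q=1-1/288$. We fix $n,k$ and argue by induction on the energy.

For the base case, we claim that the bound holds whenever $\En(f)\le\eps_0$, for some $\eps_0>0$ which may depend on $n$ and $k$. By compactness of $\T^V$, $\Delta(f)\to0$ as $\En(f)\to0$. So if $\eps_0$ is small enough, a minimizer $g$ in~\eqref{eq:Delta} has $|Z_g|\le1/2$ on every cube. Then~\eqref{eq:cos} gives $\En(f)\ge8\|Z_g\|_2^2=8\Delta(f)^2$.

For the inductive step, let $\eps=\En(f)\le c_0$, and assume the bound for all functions of energy at most $q\eps$. We prove it for $f$. This is enough, since finitely many such steps lead from $\eps_0$ to $c_0$.

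Suppose first that $\En(2f)\ge\eps/36$. The function $g$ of Corollary~\ref{cor:gradient} satisfies $\En(f-g)\le\eps-\eps/144+\eps^2\le q\eps$. As $\sqrt q\le1-1/576$, we get
$$
\Delta(f)\le\Delta(f-g)+\|Z_g\|_2\le576\sqrt{q\eps}+\sqrt\eps\le576\sqrt\eps .
$$

Suppose now that $\En(2f)<\eps/36$. The inductive hypothesis gives $\Delta(2f)\le96\sqrt\eps$. Halving a minimizer in~\eqref{eq:Delta} for $2f$, we obtain $g:V\to\R$ such that $\|Z_g\|_2\le48\sqrt\eps$ and $\deg(2(f-g))<k$. By the triangle inequality and~\eqref{eq:easy},
$$
\sqrt{\En(f-g)}\le\sqrt\eps+\sqrt2\,\pi\cdot48\sqrt\eps\le215\sqrt\eps .
$$
By the choice of $c_0$, Lemma~\ref{lem:torsion} applies to $f-g$ and gives $\Delta(f-g)\le215\sqrt\eps$. Thus $\Delta(f)\le263\sqrt\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K=2^k$ and $\eps=1-\|F\|_{U^k}^K$. The upper bound holds because $\|F\|_{U^k}\ge1-\delta_k(F)$, and so $\eps\le1-(1-\delta_k(F))^K\le\min(1,K\delta_k(F))$.

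For the lower bound we may assume that $\eps\le c_0/2$. Write $F=|F|\,e(f)$ and $M(A)=\prod_t|F(A(t))|$. By~\eqref{eq:gowers},
$$
\E[1-M]\le\eps\qquad\text{and}\qquad\En(f)\le\eps+\E[1-M]\le2\eps .
$$
Let $p=\E[1-|F|]$. Given a uniform cube $A$, mark each $t\in\F_2^k$ independently with probability $1-|F(A(t))|$, and let $X$ be the number of marks. Then $\E X=Kp$, and $\E X^2\le Kp+(Kp)^2$ by pairwise independence. The second moment method gives
$$
\eps\ge\E[1-M]=\Pr[X>0]\ge\frac{Kp}{1+Kp},
$$
so $Kp\le2\eps$. By Theorem~\ref{thm:phase}, there is a polynomial $P$ of degree less than $k$ with $\E\tn{f-P}^2=O(\eps/K)$. Hence
$$
\delta_k(F)\le1-\E\big[|F|\cos2\pi(f-P)\big]\le p+2\pi^2\,\E\tn{f-P}^2=O(\eps/K).
$$
\end{proof}

\section{The exact constant}\label{sec:sharp}

Lemma~\ref{lem:sine} applies to every multiple of $f$, and hence to every smooth odd function of $Z_f$. We use this to remove in a single step all the values of $Z_f$ which are not close to $1/2$. Lemma~\ref{lem:torsion} then removes the others, and the two corrections affect nearly disjoint sets of cubes.

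\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We have $\rho=\E\tn{Z_f}^2$, and we need to show that $\rho\le\Delta(f)^2\le(1+\eta)\rho$. The first inequality is~\eqref{eq:easy}. For the second, fix an integer $J\ge2$ and let $\kappa=\sqrt{\rho/J}$. We prove that
$$
\Delta(f)\le\sqrt\rho+O(\kappa)
$$
whenever $\rho$ is small enough in terms of $J$. Choosing $J$ large in terms of $\eta$ then gives the theorem.

By Markov's inequality, $\Pr[\tn{Z_f}\ge1/4]\le16\rho$. So there is $\alpha\in\{2^{-j}/J:1\le j\le J\}$ such that
\begin{equation}\label{eq:zone}
\Pr\big[\tfrac12-\alpha<\tn{Z_f}\le\tfrac12-\tfrac\alpha2\big]\le16\kappa^2 .
\end{equation}
Let $U$ be the set of cubes on which $\tn{Z_f}>\frac12-\frac\alpha2$. Choose a smooth odd function $\varphi:\T\to\R$, depending only on $\alpha$, with the following properties: $|\varphi(y)|\le\tn y$ everywhere, $\varphi(y)=y$ for real $|y|\le\frac12-\alpha$, and $\varphi(y)=0$ when $\tn y\ge\frac12-\frac\alpha2$. Expand it as $\varphi(y)=\sum_{m\ge1}a_m\sin2\pi my$. By smoothness, $\sum m^2|a_m|=O_J(1)$. Apply Lemma~\ref{lem:sine} to each $mf$, and note that $\En(mf)\le2\pi^2m^2\rho$. We obtain $g:V\to\R$ with
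\begin{equation}\label{eq:phi}
\|Z_g-\varphi(Z_f)\|_2=O_J(\rho)\le\kappa .
\end{equation}

Consider the $\T$-valued function $Z_f-\varphi(Z_f)-\frac121_U$. On $U$ it is within $\alpha/2\le1/J$ of zero, and $\Pr[U]\le16\rho$. Outside $U$ it vanishes, except on the event in~\eqref{eq:zone}. Together with~\eqref{eq:phi}, this gives
$$
\E\tn{Z_{f-g}-\tfrac121_U}^2=O(\kappa^2).
$$
In particular, $\En(2(f-g))=O(\kappa^2)$. By Theorem~\ref{thm:phase}, there is $g':V\to\R$ with $\|Z_{g'}\|_2=O(\kappa)$ such that $f_0=f-g-g'$ satisfies $\deg(2f_0)<k$. So $Z_{f_0}=\frac121_{U'}$ for some set of cubes $U'$, and the last display implies that $\|1_{U'}-1_U\|_2=O(\kappa)$. It follows that $\Pr[U']=O(\rho)$.

Lemma~\ref{lem:torsion} now gives $g'':V\to\R$ such that $\deg(f_0-g'')<k$ and $\|Z_{g''}\|_2^2\le\Pr[U']/4+O(\rho^2)$. As $Z_{g''}=\frac121_{U'}\pmod1$, we have $|Z_{g''}|\ge\frac121_{U'}$ on every cube. Hence
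$$
\big\||Z_{g''}|-\tfrac121_{U'}\big\|_2^2\le\|Z_{g''}\|_2^2-\Pr[U']/4=O(\rho^2)=O(\kappa^2).
$$
The function $f-g-g'-g''$ has degree less than $k$. So~\eqref{eq:Delta} and the estimates above give
$$
\Delta(f)\le\|Z_g+Z_{g'}+Z_{g''}\|_2\le\big\||\varphi(Z_f)|+\tfrac121_U\big\|_2+O(\kappa).
$$
Since $\varphi(Z_f)$ vanishes on $U$, we have $|\varphi(Z_f)|+\frac121_U\le\tn{Z_f}+\frac\alpha21_U$ on every cube. The last function has norm at most $\sqrt\rho+O(\kappa)$, as needed.
\end{proof}

\begin{cor}\label{cor:constant}
Let $|F|\equiv1$ and $\eps=1-\|F\|_{U^k}^{2^k}$. Then $2^k\delta_k(F)\le(\pi^2/4+o(1))\eps$, where the $o(1)$ term tends to zero with $\eps$, uniformly in $n$ and $k$. The constant $\pi^2/4$ is optimal.
\end{cor}

\begin{proof}
Write $F=e(f)$. By~\eqref{eq:cos}, $2^k\delta_k(F)\le2\pi^2\Delta(f)^2$ and $\rho\le\eps/8$, so the bound follows from Theorem~\ref{thm:sharp}. For optimality, take $n=1$ and $f(x)=2^{-k-1}(-1)^x$. Then $\eps=2^{1-k}$. Every polynomial $P$ of degree less than $k$ has $P(1)-P(0)\in2^{1-k}\Z$, so $\delta_k(F)=1-\cos(\pi/2^k)$. Thus $2^k\delta_k(F)/\eps\to\pi^2/4$ as $k\to\infty$.
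\end{proof}

\section{Applications}\label{sec:apps}

Say that $f:V\to\T$ is \emph{$\delta$-far} if $\delta_k(e(f))\ge\delta$. A tester queries values of $f$. It should accept polynomials of degree less than $k$ and reject $\delta$-far functions, each with probability at least $2/3$.

\begin{cor}\label{cor:tester}
There is a nonadaptive tester with one sided error which makes $O(2^k+1/\delta)$ queries. If $\delta\le1/10$ and $n$ is large enough in terms of $k$ and $\delta$, then every tester makes $\Omega(2^k+1/\delta)$ queries.
\end{cor}

\begin{proof}
For the upper bound, repeat the Gowers test $O(1/\min(1,2^k\delta))$ times and apply Theorem~\ref{thm:main}.

The lower bound is proved as in the classical case~\cite{AKKLR}. For $\delta\le p\le1/2$, let $f_p$ take the value $1/2$ with probability $p$ and the value $0$ otherwise, independently at each point. Up to constants, there are $2^{O_k(n^k)}$ polynomials of degree less than $k$. By Hoeffding's inequality and the union bound, $\delta_k(e(f_p))\ge2p-o(1)$ with probability $1-o(1)$. Any $2^k-1$ values of a random classical polynomial of degree less than $k$ are independent and uniform. So distinguishing it from $f_{1/2}$ takes $2^k$ queries. Distinguishing $f_\delta$ from the zero function takes $\Omega(1/\delta)$ queries.
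\end{proof}

The test has a direct quantum implementation. The diagonal gate with entries $e(f(x))$ lies in level $k-1$ of the Clifford hierarchy if and only if $\deg f<k$~\cite{CGK}. Pick uniform $h_1,\ldots,h_{k-1}$. Using bit flips and $2^{k-1}$ calls to the gate and its inverse, apply the phase $e(D_{h_1}\cdots D_{h_{k-1}}f)$ to the uniform superposition. Then measure whether the state is still the uniform superposition. This happens with probability exactly $\|e(f)\|_{U^k}^{2^k}$, so $O(2^k+1/\delta)$ calls suffice here too.

Our last application follows the method of Viola and Wigderson~\cite{VW}, which Bhowmick and Lovett~\cite{BL} showed to apply to nonclassical polynomials. Let $F^{\otimes m}(x_1,\ldots,x_m)=\prod_iF(x_i)$.

\begin{cor}[XOR lemma]\label{cor:xor}
Let $|F|\le1$ and $\delta=\delta_k(F)$. For every $m\ge1$,
$$
(1-\delta)^m\ \le\ \max_{\deg P<k}\big|\E\,F^{\otimes m}e(-P)\big|\ \le\ \exp\big(-cm\min(\delta,2^{-k})\big).
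$$
\end{cor}

\begin{proof}
For the lower bound, add up the best polynomials for the $m$ copies. For the upper bound, the correlation is at most $\|F^{\otimes m}\|_{U^k}=\|F\|_{U^k}^m$. By Theorem~\ref{thm:main}, $\|F\|_{U^k}^{2^k}\le\exp(-c\min(1,2^k\delta))$.
\end{proof}

\appendix

\section{Limits of the soundness bound}\label{app:limits}

We first show that the inverse theorem cannot be extended much further from the extremal value.

\begin{clm}\label{clm:range}
For $n=3k$ there is $F:\F_2^n\to\{\pm1\}$ with $\|F\|_{U^k}\ge1-3k2^{-k}$ and $\delta_k(F)=1-o(1)$ as $k\to\infty$.
\end{clm}

\begin{proof}
The quantity $\|F\|_{U^k}^{2^k}$ is the average over $h$ of $\|F(\cdot+h)F\|_{U^{k-1}}^{2^{k-1}}$. The term $h=0$ contributes $2^{-n}$, so $\|F\|_{U^k}\ge2^{-n/2^k}\ge1-3k2^{-k}$ for every such $F$. By the description in terms of monomials, the base two logarithm of the number of polynomials of degree less than $k$, up to constants, is at most $k\sum_{j<k}\binom{3k}{j}=o(2^n)$. By Hoeffding's inequality, a random $F$ has correlation $o(1)$ with all of them.
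\end{proof}

Polynomials, Gowers norms and $\delta_k$ are defined over $\F_p$ in the same way as over $\F_2$. For $p\ge5$, Theorem~\ref{thm:main} already fails in one variable.

\begin{clm}\label{clm:odd}
Let $p\ge5$ be prime. There are functions $f_k:\F_p\to\T$ such that, as $k\to\infty$,
$$
1-\|e(f_k)\|_{U^k}^{2^k}=o\big(\min(1,2^k\delta_k(e(f_k)))\big).
$$
\end{clm}

\begin{proof}
A derivative vanishes if one of its directions is zero. So the left hand side is at most $2(1-1/p)^k$ for every $f_k$. By the classification in~\cite{TZ}, there are $p^{k-1}$ polynomials $\F_p\to\T$ of degree less than $k$, up to constants. All the functions $\F_p\to\T$, up to constants, form a torus of dimension $p-1$. Comparing volumes, some $f_k$ has $\delta_k(e(f_k))=\Omega_p(p^{-2k/(p-1)})$. It remains to check that $2p^{-2/(p-1)}>1-1/p$. For $p=5$ this says that $2/\sqrt5>4/5$, and for $p\ge7$ the left hand side exceeds $1$.
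\end{proof}

\end{document}
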